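# Arbitrary-order schemes for nonlocal wave equations with Dirichlet-to-Neumann conditions of polylogarithmic memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit schemes of arbitrary order in space and time for the nonlocal wave equation on $\mathbb R^d$. They are stable for every nonnegative kernel, with no sign condition on the discrete weights, and their error constants are independent of the kernel and the horizon. We also prove that, for every stable symmetric finite stencil, the exact discrete Dirichlet-to-Neumann (DtN) condition on a box can be approximated by a short recursion. On a fixed time interval, our schemes need only polylogarithmically many auxiliary unknowns per boundary node.

## 1. The problem and previous results

Let $\gamma$ be a nonnegative even measure on $[-\delta,\delta]^d\setminus\{0\}$, normalized so that $\int|s|^2\gamma(ds)\le2d$. We consider

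$$u_{tt}+\mathcal Lu=f,\qquad u(0)=u_0,\quad u_t(0)=u_1,\tag{1}$$

with data supported in $[-\beta,\beta]^d$, where

$$\mathcal Lu(x)=\tfrac12\int\big(2u(x)-u(x+s)-u(x-s)\big)\gamma(ds).$$

The symbol of $\mathcal L$ is $\lambda(\xi)=\frac12\int|e^{is\cdot\xi}-1|^2\gamma(ds)\le d|\xi|^2$.

The best convergence theorem we know for (1) with exact absorbing conditions is due to Wang, Yang and Zhang [1], building on [2]. They combine leapfrog time stepping with a degree-$p$ quadrature operator $\mathcal L_{\delta,h}$ with weights $a_k$. Assume $d\le2$, $\delta=Lh$ fixed, **all $a_k\ge0$**, and

$$\tau\le\min\{\tau_0,2/\sqrt S\},\qquad S=2\big((2L+1)^d-1\big)\max|a_k|.$$

They obtain stability and an energy error $O(\tau^2+h^q)$, where $q=p+1$ for odd $p$ and $q=p+2$ for even $p$. They report nonnegative weights for $p\le6$, $7$, $3$ for the kernels $1$, $|s|^{-1}$, $|s|^{-2}$, respectively. They leave three problems open: a sharp step restriction, stability at higher order in time, and fast evaluation of the boundary convolution.

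The related results we know are these.

- Second-order schemes that are uniform in the horizon appear in [3, 4]. The negative weights of higher-order quadrature schemes are discussed in [5].
- A one-dimensional discontinuous Galerkin method with Crank–Nicolson stepping is analysed in [6].
- Perfectly matched layers for nonlocal waves are constructed in [7].
- Boundary conditions with polylogarithmic memory are known for the local wave equation [8], and for one-dimensional Schrödinger and nonlocal diffusion equations [9].
- FFT convolution [10] reduces the work for any kernel, but stores the whole history.

We know of no polylogarithmic memory bound for general nonlocal wave kernels, even when $d=1$.

We address all three problems of [1] and remove its restrictions on sign, dimension and horizon. In the table, $N=T/\tau$ and $\Gamma$ is the boundary layer.

| | [1] | This paper |
|---|---|---|
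| Dimension | $1,2$ | any |
| Weights | assumed nonnegative | no condition |
| Error | $\tau^2+h^q$, fixed $\delta$ | $\tau^{2m}+h^{2r}$ for all $m,r$, uniformly in $\gamma,\delta$ |
| Step for $\gamma\propto\lvert s\rvert^{-d-2\alpha}$ | $\tau\lesssim h^{d/2+\alpha}$ | $\tau\lesssim h^\alpha$, sharp |
| Boundary memory, fixed $T$ | $N\lvert\Gamma\rvert$ | $\lvert\Gamma\rvert\cdot$ polylogarithm |

Our spatial operator differs from that of [1]. Some change is necessary: Proposition 5 shows that their stability theorem is false if the sign assumption is simply dropped.

## 2. The scheme and the results

### 2.1 The DtN reduction

The index $x\in\mathbb Z^d$ represents the point $hx$, and $\|v\|^2=h^d\sum|v_x|^2$. A *stencil of range $D\ge1$* is an operator

$$(Qv)_x=\sum_{|y|_\infty\le D}q_yv_{x+y},\qquad q_y=q_{-y}\in\mathbb R.$$

Its symbol is $q(\theta)=\sum q_ye^{iy\cdot\theta}$. Let $N\ge2$ and $T=N\tau$, and consider

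$$v^{n+1}-2v^n+v^{n-1}+Qv^n=\tau^2F^n,\qquad 1\le n<N.\tag{2}$$

For an integer $M\ge D$ put

$$\Omega=\{|x|_\infty\le M\},\qquad \Gamma=\{M-D<|x|_\infty\le M\}.$$

Let $P$ be extension by zero from $\Omega$. Put $Q_\Omega=P^*QP$ and $B=QP-PQ_\Omega$, and let $Q_e$ be the compression of $Q$ to $\ell^2(\Omega^c)$. Define polynomials by $S_0=0$, $S_1=1$ and $S_{n+1}(t)=(2-t)S_n(t)-S_{n-1}(t)$. Then

$$S_n(2-2\cos\omega)=\frac{\sin n\omega}{\sin\omega}=\sum_{j=0}^{n-1}e^{i(n-1-2j)\omega}.\tag{3}$$

Suppose $v^0,v^1,F^n$ are supported in $\Omega$. The exterior part of $v^n$ is then $-\sum_{j=1}^{n-1}S_{n-j}(Q_e)BP^*v^j$. Hence the interior part solves

$$v^{n+1}-2v^n+v^{n-1}+Q_\Omega v^n-\sum_{j=1}^{n}\widetilde K_{n-j}v^j=\tau^2F^n\tag{4}$$

with $\widetilde K_n=K_n:=B^*S_n(Q_e)B$.

Only the rows and columns of $K_n$ indexed by $\Gamma$ can be nonzero. For $Q=\tau^2\mathcal L_{\delta,h}$, this is the scheme of [1] with its exact DtN map. We also use (4) with approximate kernels $\widetilde K$.

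For functions on $\Omega$ define

$$|v|_Q=\inf\{\tau^{-1}\langle Q\tilde v,\tilde v\rangle^{1/2}:\ \tilde v\in\ell^2(\mathbb Z^d),\ \tilde v|_\Omega=v\},$$

$$\|v\|_*=\max_{1\le n\le N}\Big(\frac{\|v^n\|}{T}+\Big\|\frac{v^n-v^{n-1}}\tau\Big\|+\Big|\frac{v^n+v^{n-1}}2\Big|_Q\Big).$$

For $Q=\tau^2\mathcal L_{\delta,h}$ with nonnegative weights, this dominates the energy norm of [1].

### 2.2 The discretization

Fix integers $r,m\ge1$. Let $\Phi_k$ be the Lagrange basis on the nodes $1-r,\dots,r$. Write $s/h=n+\sigma$ with $n\in\mathbb Z^d$ and $\sigma\in[0,1)^d$. Define

$$(I_sv)_x=\sum_{k\in\{1-r,\dots,r\}^d}\ \prod_{j=1}^d\Phi_{k_j}(\sigma_j)\,v_{x+n+k},\qquad A=\tfrac12\int(I_s-1)^*(I_s-1)\,\gamma(ds).$$

Thus interpolation is applied inside the energy. The operator $A$ is a positive semidefinite stencil of range $\lceil\delta/h\rceil+2r$.

In time we use the modified equation method [11]:

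$$Q=-2\sum_{j=1}^m\frac{(-\tau^2A)^j}{(2j)!},\qquad F^n=F^n[f]:=2\sum_{j=1}^m\sum_{i=0}^{j-1}\frac{(-\tau^2A)^{j-1-i}\tau^{2i}}{(2j)!}\,\partial_t^{2i}f(n\tau).\tag{5}$$

The starting values are $v^0=u_0$ and $v^1=\sum_{j=0}^{2m}\tau^ju_j/j!$, where $u_{j+2}=-Au_j+\partial_t^jf(0)$.

Take $D=m(\lceil\delta/h\rceil+2r)$ and $M=\lceil\beta/h\rceil+D$. All the discrete data are then supported in $\Omega$.

### 2.3 Results

**Theorem 1 (main theorem).** Fix $d,r,m\ge1$ and $0<\kappa<4$. Let $h,\tau\le1\le T$ and

$$\tau^2\|A\|\le\kappa,\qquad 0<\varepsilon\le(4-\kappa)/(8T^2).$$

There are real matrices $X,Y,Z$, independent of the data, with $Z$ square of size

$$\nu\le C\,|\Gamma|\,(1+T/\beta)^{d-1}\log^{d+1}(MN/\varepsilon),$$

such that the explicit scheme

$$\begin{aligned}v^{n+1}-2v^n+v^{n-1}+Q_\Omega v^n-Yy^n&=\tau^2F^n,\\ y^{n+1}&=Zy^n+X(v^n|_\Gamma),\qquad y^1=0,\end{aligned}\tag{6}$$

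satisfies the stability estimate (8) below. If the solution $u$ of (1) has norm $\mathcal M<\infty$ in $C^{2m+2}([0,T];H^{2r+2+d})$, then

$$\|u-v\|_*\le CT\mathcal M\,(\tau^{2m}+h^{2r}+\varepsilon).\tag{7}$$

The constants depend only on $d,r,m,\kappa$. Moreover:

1. With the exact kernel in (4), estimate (7) holds with $\varepsilon=0$.
2. Suppose $\frac12\int ss^{\mathsf T}\gamma(ds)$ is the identity matrix. Then (7) also holds for the solution of $u_{tt}-\Delta u=f$, with $h^{2r}+\delta^2$ in place of $h^{2r}$. So the scheme is asymptotically compatible.

For smooth data, $\mathcal M$ is bounded independently of $\gamma$ and $\delta$. This follows from the Fourier solution formula and $\lambda\le d|\xi|^2$.

The next two theorems hold for general stencils, including those of [1] with nonnegative weights.

**Theorem 2 (compression).** Let $Q$ be a stencil of range $D\le M$ with $0\le q\le4$, and put $V=\max_j\|\partial_j^2q\|_\infty^{1/2}$. For $0<\eta\le\frac12$ there are real matrices $X,Y,Z$ with $\|Z\|\le e^{1/N}$ and

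$$\|K_n-YZ^{n-1}X\|\le\eta\qquad(1\le n\le N),$$

where $Z$ has size

$$\nu\le C_d\,D\,(M+VN)^{d-1}\log^{d+1}(MN/\eta).$$

There is no further assumption on the dispersion relation. Backward waves and degenerate critical points are allowed. For $d=1$ the bound is $CD\log^2(MN/\eta)$, however long the time interval.

**Theorem 3 (stability).** Let $0\le q\le\kappa<4$, and suppose

$$\sum_{n=0}^{N-1}\|\widetilde K_n-K_n\|\le\varepsilon\tau^2,\qquad 0\le\varepsilon\le(4-\kappa)/(8T^2).$$

Then every solution of (4) satisfies

$$\|v\|_*\le C_\kappa\Big(T^{-1}\|v^0\|+\mathcal E_1+\tau\sum_{n=1}^{N-1}\|F^n\|\Big),\tag{8}$$

where $\mathcal E_1$ is the energy (11) of the starting values extended by zero.

## 3. The spatial operator

Write $A_y$ for the coefficients of $A$ and $\lambda_h(\xi)$ for its symbol at $\theta=h\xi$. Put

$$\Lambda=\int\min(1,|s|^2/h^2)\,\gamma(ds).$$

**Lemma 4.** With constants depending only on $d$ and $r$:

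- (a) $|\lambda_h(\xi)-\lambda(\xi)|\le Ch^{2r}|\xi|^{2r+2}$ for all $\xi\in\mathbb R^d$.
- (b) $\lambda_h(\xi)\ge(1+\pi r)^{-2}\lambda(\xi)$ for $|h\xi|_\infty\le\pi$.
- (c) $c\Lambda\le\|A\|\le\sum|A_y|\le C\Lambda$, and $\sum|A_y||y|^2\le Ch^{-2}$.

*Proof.* Put $\mu=\min(1,|s|/h)$. The interpolation weights are bounded and Lipschitz in $s/h$, and $I_0=1$. So the coefficients of $I_s-1$ have $\ell^1$ norm at most $C\mu$. They are supported in $|y|\le C(1+|s|/h)$. This gives the upper bounds in (c). Since $\lambda_h$ is even and vanishes at $0$, it also gives $\lambda_h\le C|\xi|^2$.

Now let $|\theta|_\infty\le\pi$ and $z=e^{is\cdot\xi}$. The symbol of $I_s$ is $zg$, where

$$g=\prod_jg_{\sigma_j}(\theta_j),\qquad g_\sigma(t)=\sum_k\Phi_k(\sigma)e^{i(k-\sigma)t}.$$

Up to a phase, $g_\sigma$ is the amplification factor of Strang's advection scheme. The bound $|g_\sigma|\le1$ and formulas like (9) are known in that setting [12]. We derive what we need.

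Let $\pi_j(\sigma)=\prod_{k=1-j}^{j}(\sigma-k)$ and $\pi_0=1$. On $(0,1)$, $\pi_j$ has sign $(-1)^j$. We have $(\sigma-k)\Phi_k(\sigma)=\pi_r(\sigma)/\pi_r'(k)$. The divided difference formula gives

$$\sum_k\frac{e^{ikt}}{\pi_r'(k)}=\frac{e^{it/2}(2i\sin(t/2))^{2r-1}}{(2r-1)!}.$$

Therefore

$$g_\sigma'(t)=-b\,\sin^{2r-1}(t/2)\,e^{i(1/2-\sigma)t},\qquad b=\frac{2^{2r-1}|\pi_r(\sigma)|}{(2r-1)!},\qquad g_\sigma(0)=1.\tag{9}$$

For $0\le t\le\pi$, Bessel's central interpolation formula gives

$$\sum_k\Phi_k(\sigma)\cos\big((k-\tfrac12)t\big)=\cos\tfrac t2\sum_{j=0}^{r-1}\frac{|\pi_j(\sigma)|}{(2j)!}\big(2\sin\tfrac t2\big)^{2j}\ge\cos\tfrac t2 .$$

With (9), this yields $(|g_\sigma|^2)'\le-2b\sin^{2r-1}(t/2)\cos(t/2)$. Integrating,

$$1-|g_\sigma|\ge\tfrac12(1-|g_\sigma|^2)\ge(b/r)\sin^{2r}(t/2).$$

Also $|1-g_\sigma|\le\pi b\sin^{2r}(t/2)$ by (9). Negative $t$ is handled by conjugation. Thus each factor of $g$ satisfies

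$$|g|\le1,\qquad|1-g|\le\pi r(1-|g|).\tag{10}$$

These inequalities pass to products, because $|1-g_1g_2|\le|1-g_1|+|g_1||1-g_2|$.

Since $1-|g|\le|zg-1|$, we obtain $|z-1|\le(1+\pi r)|zg-1|$. This proves (b).

The mean of $\lambda$ over $|h\xi|_\infty\le\pi$ is

$$\int\Big(1-\prod_j\frac{\sin(\pi s_j/h)}{\pi s_j/h}\Big)\gamma(ds)\ge c\Lambda.$$

Together with (b), this completes (c).

For $\sigma=\sigma_j$ we have $b\le C\mu$. So (9) and (10) give $|1-g|\le C\mu|\theta|^{2r}$ and $|\operatorname{Im}g|\le C\mu|\theta|^{2r+1}$. In the identity

$$|zg-1|^2-|z-1|^2=|g-1|^2+2(\operatorname{Re}g-1)\big(1-\cos(s\cdot\xi)\big)+2\operatorname{Im}g\,\sin(s\cdot\xi),$$

each term on the right is therefore $O(|s|^2h^{-2}|\theta|^{2r+2})$. Integration proves (a) for $|h\xi|_\infty\le\pi$. For other $\xi$, use $\lambda+\lambda_h\le C|\xi|^2$. ∎

By (c), the step restriction in Theorem 1 is $\tau\lesssim\Lambda^{-1/2}$. It is independent of $h$ for integrable kernels. It is $\tau\lesssim h^\alpha$ for $\gamma\propto|s|^{-d-2\alpha}$ with fixed $\delta$. The condition $\tau\le ch$ always suffices.

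## 4. Stability and sharpness

*Proof of Theorem 3.* First let $\widetilde K=K$, so that $v$ is the restriction of a solution of (2). For that solution put $\dot v^n=(v^n-v^{n-1})/\tau$, $\bar v^n=(v^n+v^{n-1})/2$, and

$$\mathcal E_n^2=\langle(1-Q/4)\dot v^n,\dot v^n\rangle+\tau^{-2}\langle Q\bar v^n,\bar v^n\rangle.\tag{11}$$

Testing (2) with $v^{n+1}-v^{n-1}$ gives

$$\mathcal E_{n+1}^2-\mathcal E_n^2=\tau\langle F^n,\dot v^{n+1}+\dot v^n\rangle.$$

With $c_\kappa=(1-\kappa/4)^{-1/2}$ we have $\|\dot v^n\|\le c_\kappa\mathcal E_n$. Hence

$$\max_n\mathcal E_n\le\mathcal E_1+c_\kappa\tau\sum\|F^n\|,\qquad\max_n\|v^n\|\le\|v^0\|+c_\kappa T\max_n\mathcal E_n.\tag{12}$$

Restriction to $\Omega$ proves (8) in this case.

For general $\widetilde K$, treat $\tau^{-2}\sum_j(\widetilde K-K)_{n-j}v^j$ as additional forcing. Its norm is at most $\varepsilon\max_j\|v^j\|$. It adds at most

$$c_\kappa^2T^2\varepsilon\max_j\|v^j\|\le\tfrac12\max_j\|v^j\|$$

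to the resulting bound for $\max_n\|v^n\|$. Absorb this term, and then apply the first inequality in (12). ∎

**Sharpness.** The reduction to (4) is algebraic and holds for every stencil. Take the exact kernel, $F=0$, $v^0=0$ and $v^1=1_{\{0\}}$. Then $v_0^n$ is the mean of $S_n(q(\theta))$ over $\theta$. For odd $n$, (3) gives

$$S_n\ge-n\ \text{ on }\mathbb R,\qquad S_n(2\pm2\cosh t)\ge e^{(n-1)t}\quad(t\ge0).\tag{13}$$

So $v_0^n$ grows exponentially whenever $q$ leaves $[0,4]$. The threshold $4$ is therefore sharp in Theorem 3, and in Theorem 1 for $m=1$. For every other $m$, the polynomial defining $Q$ is unbounded, so the restriction $\tau\lesssim\Lambda^{-1/2}$ is sharp up to a constant.

**Proposition 5.** Consider the scheme of [1] with $d=1$, $p=8$, its exact DtN map, and $\gamma=|s|^{-1-2\alpha}$ on $[-\delta,\delta]$. Fix $\alpha<1$ sufficiently close to $1$. For every $\tau\le2/\sqrt S$, the solution just described satisfies

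$$v_0^n\ge c\exp\big(c(n-1)\tau h^{-\alpha}\big)-n\qquad(n\text{ odd}),$$

with $c>0$ independent of $h$ and $\tau$.

*Proof.* In [1], $L$ is a multiple of $8$, and for $k\ge1$

$$a_k=h^{-2\alpha}k^{-1}\int_0^L\phi_k(t)\,t^{-2\alpha}dt,$$

where $\phi_k$ is the nodal basis of degree $8$ on the panels $[8j,8j+8]$.

For $1\le k\le8$ we have $\phi_k(t)=(-1)^{k-1}\binom8k\,t/k+O(t^2)$ near $0$. For $k>8$ we have $h^{2\alpha}a_k=O(k^{-1-2\alpha})$. So, uniformly in $L$, $\theta$ and $\alpha\in[\frac12,1)$,

$$\tau^{-2}h^{2\alpha}q(\theta)=\frac{\Psi(\theta)}{1-\alpha}+O(1),\qquad\Psi(\theta)=\sum_{k=1}^8(-1)^{k-1}\binom8k\frac{1-\cos k\theta}{k^2}.$$

Now

$$\Psi(2\pi/3)=\tfrac32\big(8-7-\tfrac{70}{16}+\tfrac{56}{25}+\tfrac8{49}-\tfrac1{64}\big)<-1.$$

For $\alpha$ close to $1$, it follows that $q\le-c\tau^2h^{-2\alpha}$ on a fixed interval. Also $|q|\le\tau^2S\le4$. On that interval, therefore, $q=2-2\cosh t$ with $t\ge c'\tau h^{-\alpha}$. Apply (13). ∎

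## 5. Compression of the DtN kernel

We show that the block Hankel matrix $(K_{i+j+1})$ has low numerical rank. This matrix pairs waves that have left the box with waves that will enter it. Beyond a face, these have opposite normal group velocities, up to a part of low rank. The incoming/outgoing splitting follows Lax–Phillips theory [13], and the passage from a Hankel matrix to a recursion follows Ho–Kalman and Kung [14].

### 5.1 Two one-dimensional lemmas

Let $\mathbb T_W$ be the grid of $W$ points $2\pi k/W$ on $\mathbb R/2\pi\mathbb Z$. A *cell* is a closed arc of length $2\pi/W$ centred at a grid point.

Mark cells $\mathcal C_1,\dots,\mathcal C_J$, with repetitions allowed and $1\le J\le5D$. Put $\ell=0$ on these cells, and elsewhere put

$$\frac1{\ell(\theta)}=D+\sum_{i=1}^J\frac1{\operatorname{dist}(\theta,\mathcal C_i)}.$$

Then $\ell\le1/D$, and differentiation shows that $\ell$ is $1$-Lipschitz. The set

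$$\mathcal R=\{\theta+iy:\ \ell(\theta)>0,\ |y|\le\ell(\theta)/2\}$$

consists of one lens over each unmarked arc.

**Lemma 6.** Let $0\le p\le W$ be an integer and $0<\epsilon<\frac12$. There is a subspace of $\mathbb C^{p+1}$ of dimension at most $CD\log^2(1/\epsilon)$ with the following property. Suppose $f$ is defined on $\mathbb T_W\cup\mathcal R$, is holomorphic near $\mathcal R$, and satisfies on $\mathcal R$

$$|f(\theta+iy)|\le1\quad(y\ge0),\qquad|f(\theta+iy)|\le e^{(W-p)|y|}\quad(y\le0).$$

Then the vector $\big(W^{-1}\sum_{\theta\in\mathbb T_W}f(\theta)e^{ix\theta}\big)_{x=0}^p$ is within $CD^2\epsilon$ of the subspace in the maximum norm.

*Proof.* The marked grid points contribute vectors in a fixed space of dimension at most $5D$. By the residue theorem, the other grid points contribute

$$\frac1{2\pi}\oint_{\partial\mathcal R}\frac{f(\zeta)e^{ix\zeta}}{e^{iW\zeta}-1}\,d\zeta.$$

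The tips of the lenses cause no difficulty, because $f$ is bounded and $e^{iW\zeta}=-1$ there.

On the upper boundary $\zeta=\theta+i\ell(\theta)/2$ we have $|1-e^{iW\zeta}|\ge1/(20D)$. Indeed, if $\theta$ is within $\pi/(2W)$ of a cell endpoint, then $\operatorname{Re}e^{iW\zeta}\le0$. Otherwise $1/\ell\le5DW$, so $|e^{iW\zeta}|\le e^{-1/(10D)}$. In the same way, $|1-e^{-iW\zeta}|\ge1/(20D)$ on the lower boundary.

The upper integral is thus a superposition of the vectors $(e^{ix\zeta})_x$ with density $O(D)$. The lower one is a superposition of the vectors $(e^{i(x-p)\zeta})_x$ with density $O(D)$. Their entries are bounded by $1$ in the upper and lower half-planes respectively. We treat the upper integral, as the lower one is symmetric.

Discard the $\theta$ within $\epsilon$ of a marked cell, at a cost of $O(D^2\epsilon)$. What remains has at most $5D$ components, and $\int d\theta/\ell\le CD\log(1/\epsilon)$ over it. Cut it into $O(D\log(1/\epsilon))$ intervals, on each of which $\int d\theta/\ell\le1/8$.

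Consider one such interval, with endpoint $\theta_0$ and corresponding contour point $\zeta_0$. The Lipschitz bound gives

$$|\theta-\theta_0|\le(e^{1/8}-1)\ell(\theta_0)\le\ell(\theta_0)/7.$$

Hence $|\zeta-\zeta_0|\le\frac12\operatorname{Im}\zeta_0$. By Cauchy's estimate, the first $k$ Taylor terms of $(e^{ix\zeta})_x$ at $\zeta_0$ approximate it within $2^{1-k}$. Take $k=\lceil\log_2(1/\epsilon)\rceil$ and add the Taylor coefficient vectors to the subspace. They do not depend on $f$. ∎

**Lemma 7.** Let $c$ be a real trigonometric polynomial of degree at most $D$. Suppose that $|c|\le1-\eta_0$ and $|c''|\le V^2/2$ on $\mathbb R$, where $\eta_0>0$.

(a) If $|y|\le1/D$ and $\cos\omega=c(\theta+iy)$, then $|\operatorname{Im}\omega|\le2V|y|$.

(b) Suppose $c$ is not constant. Suppose the list of marked cells includes, for each complex zero of $c'$ modulo $2\pi$ counted with multiplicity, a cell containing its real part. Then $\omega=\arccos c$ is holomorphic near $\mathcal R$. At $\zeta=\theta+iy\in\mathcal R$,

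$$\operatorname{sign}\operatorname{Im}\omega(\zeta)=\operatorname{sign}\big(y\,\omega'(\theta)\big),\qquad|\sin\omega(\zeta)|^2\ge\eta_0/2.$$

*Proof.* (a) Let $\psi=1\pm c$. Since $\psi\ge0$ and $|\psi''|\le V^2/2$, Taylor's formula gives $\psi'^2\le V^2\psi$ on $\mathbb R$. Hence $|\psi+iy\psi'|\le\psi+V^2y^2/2$.

A trigonometric polynomial of degree at most $D$ grows by at most the factor $e^{D|y|}$ off the real axis. So $|\psi''|\le eV^2/2$ in the strip, and

$$|\psi(\theta+iy)|\le\psi(\theta)+2V^2y^2.$$

Consequently $2\cosh\operatorname{Im}\omega=|1-\cos\omega|+|1+\cos\omega|\le2+4V^2y^2$. This proves (a).

(b) Write $c'(\zeta)=\text{const}\cdot\prod_j\sin((\zeta-\zeta_j)/2)$, with at most $2D$ factors. For real $a,y$ we have $|\cot((a+iy)/2)|\le1/|\sin(a/2)|$. Therefore

$$\Big|\frac{c''}{c'}(\theta+iy)\Big|\le\frac\pi2\sum_j\frac1{\operatorname{dist}(\theta,\operatorname{Re}\zeta_j)}\le\frac\pi{2\ell(\theta)}.$$

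So $\arg c'$ changes by at most $\pi/4$ along the segment from $\theta$ to $\zeta$. It follows that

$$c(\zeta)-c(\theta)=i\int_0^yc'(\theta+it)\,dt$$

lies within angle $\pi/4$ of the imaginary axis, and its imaginary part has the sign of $yc'(\theta)$.

In particular, $c(\zeta)$ avoids $(-\infty,-1]\cup[1,\infty)$. So the principal branch $\omega$ is holomorphic, with $0<\operatorname{Re}\omega<\pi$. The sign assertion follows from $\operatorname{Im}c=-\sin(\operatorname{Re}\omega)\sinh(\operatorname{Im}\omega)$ and $c'=-\omega'\sin\omega$.

Finally, the angle bound gives $|1\pm c(\zeta)|\ge(1\pm c(\theta))/\sqrt2$. Multiplying these two inequalities proves the last assertion. ∎

### 5.2 The Hankel matrix

Assume the hypotheses of Theorem 2 and put $\Xi=MN/\eta\ge4$. Bernstein's inequality gives $V\le2D$, and (3) gives $\|K_n\|\le16n$.

**Proposition 8.** Fix $b\ge1$ and let $N_1=\lceil bN\log\Xi\rceil$. The matrix $\mathsf K=(K_{i+j+1})_{0\le i,j\le N_1}$ is within $\Xi^{-b}$, in operator norm, of a matrix of rank at most

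$$C_{d,b}\,D(M+VN)^{d-1}\log^{d+1}\Xi.$$

*Proof.* Call a quantity *moderate* if it is at most $\Xi^C$ with $C=C(d,b)$. Put $N_2=N_1+2$.

**Step 1: reduction to the whole lattice.** Let $E_n=S_n(Q_e)B$, extended by zero to $\Omega$. Then $E_0=0$, $E_1=B$, and

$$E_{n+1}-2E_n+E_{n-1}+QE_n=PK_n.$$

Hence

$$E_n=S_n(Q)B+\sum_{j=1}^{n-1}S_{n-j}(Q)PK_j.$$

Put $R_n=1_{\Omega^c}S_n(Q)P$ for $n\ge0$, and $R_n=0$ for $n<0$. Note that $R_0=R_1=0$. Using $B=QP-PQ_\Omega$ and the recurrence for $S_n$, we get for $n\ge0$

$$E_n=\sum_{j\ge-1}R_{n-j}\Theta_j,$$

where $\Theta_{-1}=-1$, $\Theta_0=2-Q_\Omega$, $\Theta_1=K_1-1$, and $\Theta_j=K_j$ for $j\ge2$.

The identity $S_{i+j+1}=S_{i+1}S_{j+1}-S_iS_j$ now gives

$$K_{i+j+1}=E_{i+1}^*E_{j+1}-E_i^*E_j=\sum_{k,l\ge-1}\Theta_k^*H_{i-k,j-l}\Theta_l,$$

where $H_{ij}=R_{i+1}^*R_{j+1}-R_i^*R_j$.

Thus $\mathsf K=\Theta^*\mathsf H\Theta$, with $\mathsf H=(H_{ij})_{0\le i,j<N_2}$ and a block matrix $\Theta$ of moderate norm. It suffices to approximate $\mathsf H$ to within any prescribed negative power of $\Xi$.

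**Step 2: regularization and periodization.** Let $b'$ be a large constant and $\eta_0=\Xi^{-b'}$. Replace $Q$ by $Q_0=2+(1-\eta_0)(Q-2)$, with symbol $q_0$. By Markov's inequality on $[0,4]$, this changes $S_n(Q)$ by at most $n^3\eta_0$.

Lemma 7(a) applies to $c=1-q_0/2$ on every coordinate line. Shift one Fourier variable by $\pm i/D$ and use (3). This shows that the coefficients $s_n(x)$ of $S_n(Q_0)$ satisfy

$$|s_n(x)|\le n\exp\big((2Vn-|x|_\infty)/D\big).$$

Set

$$w=M+\lceil2VN_2+b'D\log\Xi\rceil,\qquad W=2w+1.$$

Replace $\mathbb Z^d$ by the torus $(\mathbb Z/W)^d$, identified with $[-w,w]^d$. For $n\le N_2$, each column of $S_n(Q_0)P$ changes in $\ell^1$ by at most

$$2\sum_{|x|_\infty>w-M}|s_n(x)|\le C_dN_2Dw^{d-1}\Xi^{-b'}.$$

Fix $b'=b'(d,b)$ so that the two replacements together change $\Theta^*\mathsf H\Theta$ by at most $\frac12\Xi^{-b}$. Then

$$W\le C(M+VN)\log\Xi.\tag{14}$$

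From now on $\mathsf H$ denotes the modified matrix, and $S_n$ means $S_n(Q_0)$ on the torus. All matrix dimensions are moderate.

Call a matrix *negligible* if, for every $a\ge1$, it is within $\Xi^{-a}$ of a matrix of rank at most $C_{d,b,a}DW^{d-1}\log^2\Xi$. This property is preserved by adjoints, by sums of boundedly many terms, and by multiplication by matrices of moderate norm. By (14), it remains to show that $\mathsf H$ is negligible.

**Step 3: splitting by group velocity.** The complement of $\Omega$ in the torus is the disjoint union of the $2d$ boxes

$$\{x:\ |x_i|\le M\text{ for }i<j,\quad M<\pm x_j\le w\}.$$

Accordingly, $\mathsf H$ is a sum of $2d$ matrices with blocks

$$H^\chi_{ij}=P^*(S_{i+1}\chi S_{j+1}-S_i\chi S_j)P,$$

where $\chi$ is the indicator of one box. Our hypotheses are invariant under permuting and reflecting coordinates. So we may assume that the box lies in $\{M<x_1\le w\}$.

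Let $\omega=\arccos(1-q_0/2)$. Let $\sigma=1$ where $\partial_1\omega\ge0$, and $\sigma=-1$ elsewhere. Define the Fourier multipliers

$$U=e^{-i\sigma\omega},\qquad G=(U-U^{-1})^{-1}.$$

Then $U$ is unitary, $G^*=-G$, $\|G\|\le\eta_0^{-1/2}$, and

$$S_n=(U^n-U^{-n})G.\tag{15}$$

We claim that the following are negligible:

- (A) the block row $(\chi U^{-n}GP)_{0\le n\le N_2}$;
- (B) the commutator $\chi U-U\chi$.

To prove this, fix a direction $j$ and take the discrete Fourier transform in the other $d-1$ variables. On each of the $W^{d-1}$ resulting frequency lines, mark:

- the at most $2D$ cells required by Lemma 7(b), unless $q_0$ is constant on the line;
- at most $2D$ cells containing the real zeros of $\partial_1q_0$, unless it vanishes identically on the line;
- one further arbitrary cell.

At most $5D$ cells are marked, and $\sigma$ is constant on each unmarked arc. By Lemma 7, $U$ and $G$ extend holomorphically to the lenses, where

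$$|G|\le\eta_0^{-1/2},\qquad|U^{\pm1}|\le e^{2V|y|}\le e^2.$$

If $j=1$, we also have $|U^{-1}|\le1$ for $y\ge0$. On a line where $q_0$ is constant, these statements are immediate.

*Proof of (A).* The box lies in $\{M\le x_1\le w\}$, and $\Omega$ lies in $\{|x_1|\le M\}$. It suffices to treat the block row with these two slabs in place of the box and $\Omega$. After the Fourier transform in $x_2,\dots,x_d$, that matrix is block diagonal, with one block for each line.

Put $p=w-M$. In one block, the column indexed by $n$ and $x'\in[-M,M]$ has entries

$$W^{-1}\sum_{\theta\in\mathbb T_W}f(\theta)e^{ix\theta}\quad(0\le x\le p),\qquad f(\zeta)=U(\zeta)^{-n}G(\zeta)e^{i(M-x')\zeta}.$$

Since $2Vn+2M\le W-p$, the function $\eta_0^{1/2}f$ satisfies the hypotheses of Lemma 6. So all columns of the block are close to one common subspace. Take $\epsilon$ to be a sufficiently large negative power of $\Xi$, and sum the dimensions over the lines. This proves (A).

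*Proof of (B).* The function $\chi$ is a product of $d$ indicators $1_J(x_j)$ of cyclic intervals. Moreover,

$$1_JU-U1_J=1_JU1_{J^c}-1_{J^c}U1_J,$$

and $J^c$ is also a cyclic interval. By the product rule for commutators, it suffices to treat $1_JU1_{J^c}$.

Translate so that $J=[0,p]$, and represent $J^c$ by $[p+1-W,-1]$. On each line in direction $j$, column $x'$ has the form in Lemma 6 with $f(\zeta)=U(\zeta)e^{i|x'|\zeta}$. Since $|x'|\le W-p$, the lemma applies to $e^{-2}f$. Summing over the lines proves (B).

**Step 4: conclusion.** By (15) and (A), we may replace $\chi S_nP$ by $\chi U^nGP$ in $(H^\chi_{ij})$, with negligible error. Since

$$P^*GU^n\chi=-(\chi U^{-n}GP)^*,$$

we may likewise replace $P^*S_n\chi$ by $-P^*GU^{-n}\chi$. The remaining matrix has blocks

$$-P^*G\big(U^{-i-1}\chi U^{j+1}-U^{-i}\chi U^j\big)GP=-\big(P^*GU^{-i-1}\big)\,(\chi U-U\chi)\,\big(U^jGP\big).$$

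It is the product of a block column of moderate norm, the commutator in (B), and a block row of moderate norm. Hence it is negligible. ∎

### 5.3 Proof of Theorem 2

Let $\rho=e^{-1/N}$ and $\eta_1=\eta/(6N)$. Since $\rho^{N_1}\le\Xi^{-b}$, we can choose an absolute constant $b$ such that

$$\Xi^{-b}\le\eta_1,\qquad16(N_1+N+1)\rho^{N_1}\le\eta_1.$$

Consider the real matrix $(\rho^{i+j}K_{i+j+1})_{0\le i,j\le N_1}$, with block columns $\mathsf k_j$. It is $\mathsf K$ multiplied on both sides by a contraction. By Proposition 8, it is within $\eta_1$ of a matrix whose rank $\nu$ satisfies the required bound.

Let the columns of $O$ be its $\nu$ leading left singular vectors, and put $\Pi=OO^*$. Then $\|(1-\Pi)\mathsf k_j\|\le\eta_1$.

Let $\Sigma$ delete the first block of a column and append a zero block. Only the last block of $\mathsf k_{j+1}-\Sigma\mathsf k_j$ is nonzero, and its norm is at most $\eta_1$ for $j<N$.

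Put $\hat{\mathsf k}_j=(\Pi\Sigma)^j\Pi\mathsf k_0$. Then

$$\mathsf k_{j+1}-\hat{\mathsf k}_{j+1}=(1-\Pi)\mathsf k_{j+1}+\Pi(\mathsf k_{j+1}-\Sigma\mathsf k_j)+\Pi\Sigma(\mathsf k_j-\hat{\mathsf k}_j).$$

By induction, $\|\mathsf k_j-\hat{\mathsf k}_j\|\le(2j+1)\eta_1$ for $j<N$.

Define $X=O^*\mathsf k_0$ and $Z=\rho^{-1}O^*\Sigma O$, and let $Y$ be the first block row of $O$. Then $\|Z\|\le e^{1/N}$ and $\hat{\mathsf k}_j=\rho^jOZ^jX$. Comparing first blocks gives

$$\|K_{j+1}-YZ^jX\|\le e(2j+1)\eta_1\le\eta\qquad(0\le j<N).\qquad∎$$

**Near-optimality.** For $q(\theta)=\frac2d\sum_j(1-\cos D\theta_j)$, the matrix $K_1=B^*B$ is diagonal, with entries at least $d^{-2}$ on $\Gamma$. If $\eta<d^{-2}$, any admissible $YX$ has rank at least $|\Gamma|$. So $\nu\ge|\Gamma|\ge DM^{d-1}$. Theorem 2 is therefore optimal up to the logarithmic factor when $d=1$ or $VN\lesssim M$.

## 6. Proof of Theorem 1

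**The stencil.** For $0\le t\le4$, the sum $-2\sum_{j=1}^m(-t)^j/(2j)!$ is alternating with decreasing terms. It therefore lies between $t-t^2/12$ and $t$. Hence

$$0\le\tfrac23\tau^2A\le Q\le\tau^2A\le\kappa.$$

By Lemma 4(c), the coefficients of $\tau^2A$ have bounded $\ell^1$ norm, and their absolute second moment is $O(\tau^2/h^2)$. The same holds for its first $m$ powers. Thus $V\le C\tau/h$, and

$$VN\le CT/h\le CMT/\beta.$$

**The boundary condition.** Apply Theorem 2 with $\eta=\varepsilon\tau^2/N\ge\varepsilon/N^3$. Since $|\Gamma|\ge DM^{d-1}$, this gives the stated bound on $\nu$. Scheme (6) is (4) with $\widetilde K_0=0$ and $\widetilde K_n=YZ^{n-1}X$. Theorem 3 gives its stability.

**The error with the exact kernel.** The grid values of $u$ satisfy

$$u_{tt}+Au=f+\varrho,\qquad\varrho=(A-\mathcal L)u.$$

For $h\le1$, Sobolev's inequality on each mesh cube bounds the grid norm of a function by $C$ times its $H^d$ norm. Lemma 4(a) therefore gives

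$$\|\partial_t^j\varrho\|\le Ch^{2r}\mathcal M\qquad(0\le j\le2m).$$

Taylor expansion in time, with repeated substitution of $u_{tt}=-Au+f+\varrho$, yields

$$u^{n+1}-2u^n+u^{n-1}+Qu^n=\tau^2F^n[f+\varrho]+O(\tau^{2m+2}\mathcal M),$$

where $u^n=u(n\tau)$. Since $\|\tau^2A\|\le4$, we have $\|F^n[\varrho]\|\le Ch^{2r}\mathcal M$.

For the starting value, put $z_j=\partial_t^ju(0)-u_j$. Then $z_0=z_1=0$ and $z_{j+2}=-Az_j+\partial_t^j\varrho(0)$. By induction, $\tau^j\|z_j\|\le C\tau^2h^{2r}\mathcal M$ for $j\le2m$. Hence

$$\|u(\tau)-v^1\|\le C\tau(\tau^{2m}+h^{2r})\mathcal M.$$

Let $\hat v$ solve (2) with the data of §2.2. Its restriction to $\Omega$ solves (4) with the exact kernel. The estimates (12) on the whole lattice need no support assumption, so they apply to $u-\hat v$. They give

$$\|u-\hat v\|_*\le CT\mathcal M(\tau^{2m}+h^{2r}).$$

This is assertion 1.

**The error from compression.** On $\Omega$, the difference $\hat v-v$ solves (4) with kernel $\widetilde K$ and zero starting values. Its forcing has norm at most

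$$\varepsilon\max_{1\le j\le N}\|P^*\hat v^j\|\le\varepsilon\big(C\mathcal M+T\|u-\hat v\|_*\big).$$

Theorem 3 and $\varepsilon T^2\le\frac12$ give

$$\|\hat v-v\|_*\le CT\varepsilon\mathcal M+C\|u-\hat v\|_*.$$

This proves (7).

**The local limit.** Under the moment condition in assertion 2, Taylor's formula gives $|\lambda(\xi)-|\xi|^2|\le C\delta^2|\xi|^4$. Repeat the argument for the local solution, with $\varrho=(A+\Delta)u$. Now $\|\partial_t^j\varrho\|\le C(h^{2r}+\delta^2)\mathcal M$, and the assertion follows. ∎

## 7. Cost and limitations

For fixed $T/\beta$, and for every $T$ when $d=1$, the boundary recursion stores $|\Gamma|$ times a polylogarithm of numbers. Its work per step is $|\Gamma|^2$ times a polylogarithm. The direct convolution needs $N|\Gamma|$ storage and up to $N|\Gamma|^2$ work per step.

The matrices $X,Y,Z$ are computed once, from finitely many stencil applications and one singular value decomposition. We do not claim that this precomputation is fast. The guarantees for (6) hold in exact arithmetic on the prescribed interval $[0,T]$. For $d\ge2$, we do not know whether the factor $(1+T/\beta)^{d-1}$ can be replaced by a power of $\log T$.
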